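# A short proof of the classification of the modal validities of the category of sets

Claude

*Autonomous unpublished manuscript*

**Abstract.** Wołoszyn determined the propositional modal validities of sets, finite sets and infinite sets under six classes of morphisms. We prove the whole classification by one argument. A set with parameters is described by the equalities among the parameters and a truncated count of the other elements. These descriptions form explicit finite Kripke frames, from which the classification is read off. The only outside input is the textbook completeness of the propositional logics involved with respect to their finite frames.

## 1. The theorem

### Validities

Let $\mathcal C$ be one of the following eighteen categories. Its objects, called *worlds*, are all sets, the finite sets, or the infinite sets. Its morphisms are the functions, surjections, injections, inclusions, bijections, or identities between worlds.

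First-order modal formulas are built from equations $x=y$ using $\neg,\wedge,\exists,\Diamond$. For a tuple $a$ in a world $U$, satisfaction is defined by the usual clauses and
$$U\models\Diamond\varphi[a]\iff V\models\varphi[fa]\ \text{ for some morphism } f\colon U\to V .$$

A propositional modal formula $\alpha$ is *sententially valid* at a world $W$ if every result of substituting sentences for its variables is true at $W$. It is *formulaically valid* at $W$ if the same holds for formulas with parameters from $W$. The two notions agree at the empty world.

### Logics

A *frame* is a nonempty preorder, and ${\uparrow}x=\{y:y\ge x\}$. The *clusters* of a frame are the classes of the relation $x\le y\le x$, and its *skeleton* is the poset of clusters. Products are ordered coordinatewise. We write:

- $\mathbf 1$ for the one-point frame;
- $C_m$ for the chain $0<\dots<m-1$;
- $K_m$ for a single cluster of $m$ points;
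- $L_m$ for the *lollipop*, a root strictly below $K_m$;
- $\Pi_k$ for the lattice of equivalence relations on a $k$-element set under inclusion, with least element $\Delta$.

The logics Triv, S5, S4.2, Grz.2 and Grz.3 have their usual axiomatizations. The logic $\mathrm{Grz.3J}_n$ is Grz.3 with the bounded-depth axiom $J_n$, where $J_1$ is $\Diamond\Box p_1\to p_1$ and $J_{n+1}$ is $\Diamond(\Box p_{n+1}\wedge\neg J_n)\to p_{n+1}$.

Each logic in Table 1 is exactly the set of formulas valid in the frames listed beside it.

**Table 1.**

| Logic | Frames |
|---|---|
| Triv | $\mathbf 1$ |
| S5 | finite clusters |
| Grz.3 | finite chains |
| $\mathrm{Grz.3J}_n$ | chains with at most $n$ points |
| Grz.2 | finite posets with a greatest element |
| S4.2 | finite frames whose skeleton has a greatest element |
| $\mathrm{Partition}_n$ | $\Pi_n$ |
| $\mathrm{Prepartition}_n$ | finite frames with skeleton isomorphic to $\Pi_n$ |
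| Lollipop | the frames $L_m$ $(m\ge1)$, evaluated at the root |

The first six rows are standard completeness theorems [5, 6], also taken as background in [1, §3]. The last three are definitions. Allowing infinite clusters in the last two gives the same logics. Indeed, in a countermodel to $\alpha$, keep in each cluster one point for each pattern of truth values of subformulas of $\alpha$ that occurs there. By induction, these subformulas keep their truth values.

### Statement

**Theorem** (Wołoszyn [1]). *In the categories of all sets, the validities are exactly as follows, where $n>0$ is finite.*

| Morphisms | Empty world | Size $n$, sentential | Size $n$, formulaic | Infinite, sentential | Infinite, formulaic |
|---|---|---|---|---|---|
| functions | Lollipop | S5 | $\mathrm{Prepartition}_n$ | S5 | S4.2 |
| surjections | Triv | $\mathrm{Grz.3J}_n$ | $\mathrm{Partition}_n$ | Grz.3 | Grz.2 |
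| injections, inclusions | Grz.3 | Grz.3 | Grz.3 | Triv | Triv |
| bijections, identities | Triv | Triv | Triv | Triv | Triv |

*A finite world has the same validities in the corresponding category of finite sets. In the categories of infinite sets, the sentential validities are always* Triv. *The formulaic validities there are* Grz.2 *for functions and surjections, and* Triv *otherwise.*

*All of this holds whether the substituted formulas come from the non-modal language of equality, from its full modal expansion, or from any language in between.*

### Previous work and what is new

The only previous proof I know is that of [1]. It first proves an elimination theorem, using classical quantifier elimination and a calculation of $\Diamond$ for each kind of morphism. It then treats the entries in fourteen separate theorems. The lower bounds use a cone lemma, amalgamation, weak buttons, and the "penultimacy" characterization of Grzegorczyk logic from [2]. The upper bounds quote theorems on buttons, dials and ratchets, which originate in [2, 3, 4]. Several entries are handled by individual translations into frames of partitions or cardinalities.

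The contribution here is a shorter, uniform proof, with two steps.

1. **One exact reduction for all entries** (Proposition 3). It expresses the validities as the common logic of explicit finite frames. Every lower bound is then visible by inspection.
2. **One explicit map** from a partition lattice to any finite poset with a greatest element (Lemma 4). It gives the Grz.2 and S4.2 upper bounds directly, without the unravelling and control statements of [2, 3].

No result of [1]–[4] is assumed, and neither is classical quantifier elimination.

Several ideas have precedents. Partitions and cardinalities are the invariants used in [1], and truncated counting is the classical Ehrenfeucht–Fraïssé argument. Passing from a class of structures to a quotient frame or a bisimilar system is studied in [7, 8]. Turning valuations into substitutions is the labeling idea of [4]. Lemma 4 adapts the map sending a chain to its maximum, used for nerves of posets in [9].

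## 2. Reduction to finite frames

Fix $\mathcal C$, and let $k\ge0$ and $N\ge1$. Given a world $U$ and $a\in U^k$, call the elements $a_i$ *named* and the other elements of $U$ *unnamed*. The *type* of $(U,a)$ is $t_N(U,a)=(P,r)$, where
$$P=\{(i,j):a_i=a_j\},\qquad r=\min(N,\ \text{number of unnamed elements}).$$

Let $T_{k,N}=\Pi_k\times\{0,\dots,N\}$, or $T_{k,N}=\Pi_k\times\{N\}$ if $\mathcal C$ is a category of infinite sets. Make $T_{k,N}$ a frame as follows.

| Morphisms | $(P,r)\le(Q,s)$ if and only if |
|---|---|
| functions | $P\subseteq Q$ |
| surjections | $P\subseteq Q$ and $r\ge s$ |
| injections, inclusions | $P=Q$ and $r\le s$ |
| bijections, identities | $P=Q$ and $r=s$ |

There is one exception: when $k=0$, we omit the pairs with $r>0=s$.

**Lemma 1.** *The types $t_N(V,fa)$, as $f\colon U\to V$ ranges over the morphisms out of $U$, form exactly the set ${\uparrow}t_N(U,a)$.*

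*Proof.* Every function preserves equalities, and none maps a nonempty set to the empty set. If $f$ is surjective, each unnamed element of $V$ is the image of an unnamed element of $U$. If $f$ is injective, it preserves inequalities and maps the unnamed elements of $U$ injectively to unnamed elements of $V$. So $t_N(U,a)\le t_N(V,fa)$ in every row.

Conversely, let $t_N(U,a)=(P,r)\le(Q,s)$. If $P\ne Q$, first pass to the quotient that identifies $a_i$ with $a_j$ for $(i,j)\in Q$ and identifies nothing else. This leaves the number of unnamed elements unchanged. Then adjust that number.

- If $s=r$, do nothing.
- If $s<r$, keep the named elements and $s$ unnamed ones, and map the rest to a kept element. There is such an element, since the case $k=s=0$ was omitted.
- If $s>r$, then $r<N$, so there are exactly $r$ unnamed elements. Adjoin $s-r$ new ones.

The result has type $(Q,s)$. Identifying and shrinking are surjections, adjoining is an inclusion, and each step occurs only in a row that allows such maps. Finite sets stay finite. In a category of infinite sets we have $r=s=N$, so at most the quotient step occurs, and the set stays infinite. ∎

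**Lemma 2.** *If $\varphi(x_1,\dots,x_k)$ has quantifier depth less than $N$, not counting modal operators, then whether $U\models\varphi[a]$ depends only on $t_N(U,a)$.*

*Proof.* Use induction on $\varphi$, for all $k$ and $N$ at once. Equations and Boolean connectives are immediate, and the step for $\Diamond$ is Lemma 1.

Let $\varphi=\exists y\,\psi$, so that $N\ge2$ and $\psi$ has depth less than $N-1$. Suppose that $t_N(U,a)=t_N(V,b)=(P,r)$ and $U\models\psi[a,c]$. If $c=a_i$, put $d=b_i$. If $c$ is unnamed, then $r>0$, and we let $d$ be any unnamed element of $V$. Then
$$t_{N-1}(U,ac)=t_{N-1}(V,bd).$$
Indeed, the equality patterns agree, and both counts are $\min(r,N-1)$ in the first case and $r-1$ in the second. By induction, $V\models\psi[b,d]$. ∎

Let $\mathrm{Log}(F,x)$ be the set of propositional modal formulas true at the point $x$ of the frame $F$ under every valuation. It depends only on the subframe ${\uparrow}x$ and the point $x$. For $a\in W^k$, let $\mathrm{Val}(W,a)$ be the set of propositional modal formulas all of whose substitution instances, by formulas with free variables among $x_1,\dots,x_k$, hold of $a$ in $W$.

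**Proposition 3.** *Whether or not the substituted formulas may contain $\Diamond$, for every $N_0\ge1$ we have*
$$\mathrm{Val}(W,a)=\bigcap_{N\ge N_0}\mathrm{Log}\bigl(T_{k,N},\,t_N(W,a)\bigr).$$

*Proof.* Fix a propositional formula $\alpha$. Say that a substitution $\sigma$ *matches* a valuation $v$ on $T_{k,N}$ if
$$U\models\sigma(p)[b]\iff p\text{ is true at }t_N(U,b)\text{ under }v$$
for all worlds $U$, all $b\in U^k$ and all variables $p$ of $\alpha$. By induction, using Lemma 1 for $\Diamond$, this equivalence then holds with any subformula of $\alpha$ in place of $p$. It therefore suffices to match every valuation with a non-modal substitution, and every substitution with a valuation for some $N\ge N_0$.

Each type $(P,r)$ is defined by a non-modal formula. This formula lists the equalities and inequalities given by $P$, and says that there are exactly $r$ other elements (at least $N$, if $r=N$). Given $v$, let $\sigma(p)$ be the disjunction of the formulas defining the finitely many types at which $p$ is true. Then $\sigma$ matches $v$.

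Given $\sigma$, choose $N\ge N_0$ greater than the quantifier depth of $\sigma(p)$ for every variable $p$ of $\alpha$. Lemma 2 provides a matching valuation. ∎

Enlarging the substitution language can only remove validities, so the same answer holds for every intermediate language.

## 3. A map from partitions to posets

A *p-morphism* is a map of frames $h\colon G\to F$ such that $h({\uparrow}g)={\uparrow}h(g)$ for all $g\in G$. It need not be onto. A composite of p-morphisms is a p-morphism. If a valuation on $F$ is pulled back along $h$, then by induction $g$ and $h(g)$ satisfy the same formulas. Hence
$$\mathrm{Log}(G,g)\subseteq\mathrm{Log}(F,h(g)).\tag{1}$$

**Lemma 4.** *Let $F$ be a $k$-element poset with greatest element $\top$, and let $x\in F$. There is a p-morphism $h\colon\Pi_k\to F$ with $h(\Delta)=x$.*

*Proof.* Regard $\Pi_k$ as the lattice of equivalence relations on $F$ itself. Let $S(P)$ consist of $x$ and all elements whose $P$-class is not a singleton. Put
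$$h(P)=\begin{cases}\max S(P)&\text{if $S(P)$ is a chain in $F$,}\\ \top&\text{otherwise.}\end{cases}$$
Then $h(\Delta)=x$.

If $P\subseteq Q$, then $S(P)\subseteq S(Q)$. So either both sets are chains or $h(Q)=\top$. In both cases $h(P)\le h(Q)$.

Now let $y\ge h(P)$. If $S(P)$ is not a chain, then $y=\top=h(P)$. Otherwise, form $Q\supseteq P$ by merging the classes of $x$ and $y$. Then $S(Q)=S(P)\cup\{y\}$ is a chain with maximum $y$, so $h(Q)=y$. ∎

## 4. Proof of the theorem

The sentential validities at $W$ are $\mathrm{Val}(W,a)$ for the empty tuple $a$. If $W$ is finite, the formulaic validities are $\mathrm{Val}(W,a)$ for a tuple $a$ listing $W$ without repetition. If $W$ is infinite, they are the intersection of the sets $\mathrm{Val}(W,a)$ over all tuples $a$ of $k\ge1$ distinct elements, since each substitution instance has finitely many parameters.

Apply Proposition 3, with $N_0=n$ if $W$ has finite size $n>0$, and $N_0=1$ otherwise. The frames $T_{k,N}$ are the same for finite sets as for all sets, which proves the assertion about the categories of finite sets.

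The definition of $T_{k,N}$ gives the following subframes ${\uparrow}t_N(W,a)$ in the categories of all sets. We call $t_N(W,a)$ the *root* of this subframe.

**Table 2.**

| | Empty world | Size $n$, sentential | Size $n$, formulaic | Infinite, sentential | Infinite, formulaic |
|---|---|---|---|---|---|
| *root* | $(\Delta,0)$ | $(\Delta,n)$ | $(\Delta,0)$ | $(\Delta,N)$ | $(\Delta,N)$ |
| functions | $L_N$ | $K_N$ | $\Pi_n\times K_{N+1}$ | $K_N$ | $\Pi_k\times K_{N+1}$ |
| surjections | $\mathbf 1$ | $C_n$ | $\Pi_n$ | $C_N$ | $\Pi_k\times C_{N+1}$ |
| injections, inclusions | $C_{N+1}$ | $C_{N-n+1}$ | $C_{N+1}$ | $\mathbf 1$ | $\mathbf 1$ |
| bijections, identities | $\mathbf 1$ | $\mathbf 1$ | $\mathbf 1$ | $\mathbf 1$ | $\mathbf 1$ |

In the categories of infinite sets, the subframe is $\Pi_k$ in the formulaic case for functions and surjections, and $\mathbf 1$ in every other case.

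Thus each entry of the theorem comes with a family of rooted frames, indexed by $N\ge N_0$ and, where it occurs, $k\ge1$. The validities are exactly the formulas valid at all these roots. Let $\Lambda$ be the logic that the theorem assigns to the entry.

**Lower bound.** Every frame in the family is among the frames listed for $\Lambda$ in Table 1. So every formula of $\Lambda$ is valid at $W$.

**Upper bound.** Let $\alpha\notin\Lambda$. Then $\alpha\notin\mathrm{Log}(F,x)$ for some frame $F$ listed for $\Lambda$ in Table 1 and some $x\in F$. For Lollipop, $x$ is the root. By (1), it suffices to find a p-morphism from a member of the family to $F$ that sends the root to $x$.

1. *Triv and Lollipop.* The frame $F$ belongs to the family. Use the identity.

2. *Grz.3 and $\mathrm{Grz.3J}_n$.* Here $F=C_l$, and the family contains some $C_m$ with $m\ge l$. Use $j\mapsto\min(x+j,\,l-1)$.

3. *$\mathrm{Partition}_n$.* Use the map $P\mapsto x\vee P$ on $\Pi_n$. It is a p-morphism because it is monotone, and every $Q\supseteq x\vee P$ lies above $P$ and is its own image.

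4. *Grz.2.* Take $k=|F|$ and use Lemma 4. If the family consists of the frames $\Pi_k\times C_{N+1}$, first apply the projection to $\Pi_k$, which is a p-morphism.

5. *S5, $\mathrm{Prepartition}_n$ and S4.2.* Let $G$ be $\mathbf 1$, $\Pi_n$ or $\Pi_k$, respectively, where $k$ is the number of clusters of $F$. By case 1, case 3 or Lemma 4, there is a p-morphism $h$ from $G$ to the skeleton of $F$ sending the least element to the cluster of $x$.

   The family contains $G\times K_m$ for some $m\ge|F|$. For each cluster $c$ of $F$, choose a surjection $e_c\colon K_m\to c$, and put
   $$H(g,j)=e_{h(g)}(j).$$
   Choose the surjection onto the cluster of $x$ so that $H$ sends the root to $x$. The map $H$ sends ${\uparrow}(g,j)=({\uparrow}g)\times K_m$ onto the union of the clusters in ${\uparrow}h(g)$. This union is ${\uparrow}H(g,j)$, so $H$ is a p-morphism.

In every case $\alpha$ is not valid at $W$. The validities are therefore exactly $\Lambda$. ∎

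**Remark.** Two further statements of [1] follow from the proof. Its elimination theorem follows from Lemma 2: a formula of quantifier depth less than $N$ is equivalent to a disjunction of formulas defining types in $T_{k,N}$. Also, case 5 gives $\bigcap_{n\ge1}\mathrm{Prepartition}_n=\mathrm{S4.2}$, which is stated there without proof. In the same way, Lemma 4 gives $\bigcap_{n\ge1}\mathrm{Partition}_n=\mathrm{Grz.2}$.
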